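# Exact cost of inverting Gaussian quantum operations: Subdynamics of two-mode squeezing and its multimode generalizations

Claude

*Autonomous unpublished manuscript*

**Abstract** The single-mode subdynamics of two-mode squeezing is known to be invertible as a linear map. Here, the cost of the inversion is determined for states with mean photon number at most $E$, and the result is shown to hold for every invertible Gaussian operation on a fixed number of modes. Such an operation has a noise parameter $\kappa$, which equals $\frac12\tanh^2\theta$ for squeezing of strength $\theta$. The smallest output distance between two states at trace distance $\delta$ is found to be $\exp[-(4\kappa+o(1))E/\delta^2]$. An inverse of accuracy $\delta$ has the least possible norm $\exp[(\kappa+o(1))E/\delta^2]$, and reconstruction of the input takes $\exp[(2\kappa+o(1))E/\delta^2]$ copies of the output. The bounds are attained by an explicit phase-space inverse on one side and by cat states on the other. The exact exponents are also obtained for all higher moments of the photon number.

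## I. INTRODUCTION

Whether the effect of an environment can be undone is a basic question about nonunitary quantum operations. Abe and Matsuo [1] studied it for the operation that arises when one output of a two-mode squeezer is discarded, that is, the quantum-limited amplifier. They found that its kernel in the $P$ representation is of the convolution type and concluded that the operation is invertible, so that the lost coherence can be recovered. Invertibility in this sense means injectivity, which holds whenever the characteristic function is rescaled and multiplied by a factor without zeros [2]. It does not tell how accurately the output has to be known.

Several quantitative results exist. Compensation of photon loss was discussed in Refs. [3,4], and the inverse of loss was turned into an error-cancellation scheme in Ref. [5]. For inefficient homodyne detection, minimax rates are known for smooth Wigner functions [6], and Hilbert–Schmidt error bounds are known for density matrices with (stretched) exponentially decaying elements [7]. The work closest to ours is Ref. [8], where upper bounds in the trace norm are derived under moment constraints by truncation in both the photon number and phase space. It is also known that energy-bounded states are close if their characteristic functions are close on a large compact set [9], and that orthogonal states can be hidden from Gaussian measurements [10]. Reverse data-processing inequalities have been studied in finite dimensions [11], and classical Gaussian deconvolution converges only logarithmically [12]. To our knowledge, matching upper and lower bounds on the cost of inverting a Gaussian operation under an energy constraint have not been given, even for the operation of Ref. [1].

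In this paper, we derive such bounds, with the exact constants in the exponents. They cover all mixed and non-Gaussian input states, and the inverse we construct also restores entanglement with an arbitrary reference system. The main new ingredient is a filter in the number basis whose error in the trace norm can be bounded without loss of a constant factor.

In what follows, $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\diamond$ are the trace, Hilbert–Schmidt and diamond norms, and $t_+=\max(t,0)$. The letters $C$ and $c$ denote positive constants that may change from line to line.

## II. GAUSSIAN OPERATIONS AND COSTS OF THEIR INVERSION

In this section, we define the costs and state the main result. Consider $m$ modes with the total photon number $N=\sum_i a_i^\dagger a_i=\sum_n n\,\Pi_n$, where $\Pi_n$ are the spectral projectors. The characteristic function of an operator $X$ is

$$\chi_X(\xi)=\operatorname{Tr}[XD(\xi)],\qquad D(\xi)=\exp(\xi\cdot a^\dagger-\xi^*\cdot a),\qquad \xi\in\mathbb C^m. \tag{1}$$

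For Hilbert–Schmidt operators, the Plancherel relation [2,13] reads

$$\operatorname{Tr}[XB]=\pi^{-m}\int d^{2m}\xi\;\chi_X(\xi)\operatorname{Tr}[BD(-\xi)]. \tag{2}$$

Up to a displacement of the output, which is irrelevant here, a Gaussian operation on these modes has the form [13]

$$\chi_{\Lambda(X)}(z)=\chi_X(Tz)\,e^{-y(z)}, \tag{3}$$

where $T$ is real-linear and $y\ge0$ is a quadratic form. We assume that $T$ is invertible. It will be seen in Sec. IV that otherwise $\Lambda$ is not injective. Define

$$q(\xi)=y(T^{-1}\xi),\qquad \kappa=\max_{|\xi|=1}q(\xi). \tag{4}$$

The parameter $\kappa$ is the largest noise referred to the input. It vanishes only for unitary operations, which we exclude.

The $P$-representation kernel of Ref. [1] is proportional to $\exp(-|\alpha-\alpha'\cosh\theta|^2/\sinh^2\theta)$. It corresponds to $Tz=z\cosh\theta$ and $y(z)=\frac12|z|^2\sinh^2\theta$, so that

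$$\kappa=\tfrac12\tanh^2\theta. \tag{5}$$

Loss with transmissivity $\eta$ has $\kappa=(1-\eta)/(2\eta)$. In both cases, a thermal environment with $\bar n$ photons multiplies $\kappa$ by $2\bar n+1$.

Let us call a state *admissible* if $\operatorname{Tr}(\rho N)\le E$. We consider three quantities.

(a) The *surviving distance* $\varepsilon(E,\delta)$ is the infimum of $\frac12\|\Lambda(\rho)-\Lambda(\sigma)\|_1$ over admissible states with $\frac12\|\rho-\sigma\|_1\ge\delta$.

(b) The *norm of the inverse* $\Gamma(E,\delta)$ is the infimum of $\|\Phi\|_\diamond$ over Hermiticity-preserving linear maps such that $\frac12\|\Phi\Lambda(\rho)-\rho\|_1\le\delta$ for every admissible $\rho$, which may be entangled with a reference system. This norm governs the overhead of simulating $\Phi$ by physical operations [14].

(c) The *number of copies* $M(E,\delta)$ is the least number of copies of $\Lambda(\rho)$ from which some measurement, possibly collective, yields a Hermitian operator $\hat\rho$ with $\frac12\|\hat\rho-\rho\|_1\le\delta$, with probability at least $2/3$ for every admissible $\rho$.

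Neither positivity nor normalization is imposed on $\Phi$ or $\hat\rho$. Accordingly, (b) and (c) are trivial for $\delta\ge1/2$.

Our main result is as follows. *Fix $\Lambda$, $E_0>0$ and $\delta_0<1/2$, and put $S=E/\delta^2$. Then, as $S\to\infty$, uniformly in $E\ge E_0$ and $\delta$,*

$$\ln[1/\varepsilon(E,\delta)]=4\kappa S+O(\sqrt{S\ln S})\qquad(0<\delta\le1), \tag{6}$$

$$\ln\Gamma(E,\delta)=\kappa S+O(\sqrt{S\ln S})\qquad(0<\delta\le\delta_0), \tag{7}$$

$$\ln M(E,\delta)=2\kappa S+O(\sqrt{S\ln S})\qquad(0<\delta\le\delta_0). \tag{8}$$

The limit includes both high accuracy at fixed energy and high energy at fixed accuracy. In particular, if two admissible states have outputs within distance $\varepsilon\to0$ under the operation of Ref. [1], the largest possible distance between them is

$$(1+o(1))\,|\tanh\theta|\,\sqrt{2E/\ln(1/\varepsilon)}. \tag{9}$$

For comparison, without noise the number of copies is polynomial in $E$ and $1/\delta$ at fixed $m$ [15]. The upper bounds in Eqs. (6)–(8) are proved in Sec. III and the lower bounds in Sec. IV.

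## III. PHASE-SPACE CONSTRUCTION OF OPTIMAL INVERSE

Our aim is to recover $\rho$ from its characteristic function on as small a ball as possible. The construction has three steps.

First, take an operator $u=\sum_n u_n\Pi_n$ with $u_n>0$ and define the filter

$$F(X)=\sum_{n,l}(1-u_nu_l)_+\,\Pi_nX\Pi_l. \tag{10}$$

Its form resembles Pinsker's filter for mean-square estimation [16]. To bound its error in the trace norm, we use the Cauchy kernel, a standard tool for Schur multipliers [17]. For $v>0$,

$$\min(1,v^2)=v\,e^{-|\ln v|}=\int_{-\infty}^{\infty}\frac{dt}{\pi(1+t^2)}\;v^{1+it}. \tag{11}$$

Putting $v=\sqrt{u_nu_l}$ and comparing matrix elements, we obtain

$$\rho-F(\rho)=\int_{-\infty}^{\infty}\frac{dt}{\pi(1+t^2)}\;u^{it/2}\,\big(u^{1/2}\rho\,u^{1/2}\big)\,u^{it/2}. \tag{12}$$

The operator in the parentheses is positive, and $u^{it/2}$ is unitary. Therefore, with or without a reference system,

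$$\|\rho-F(\rho)\|_1\le\operatorname{Tr}(\rho u). \tag{13}$$

Now, for a radius $R$, choose

$$u_n=\frac{E+n}{R\sqrt E}. \tag{14}$$

Then $\operatorname{Tr}(\rho u)\le2\sqrt E/R$ for admissible $\rho$. Moreover, the identity $(E+n)(E+l)=E(\sqrt n+\sqrt l)^2+(E-\sqrt{nl})^2$ shows that $u_nu_l\ge1$ whenever $\sqrt n+\sqrt l\ge R$. Thus, $F$ retains only the matrix elements with

$$\sqrt n+\sqrt l<R. \tag{15}$$

Its outputs are supported on a subspace of dimension $d\le(R^2+1)^m$.

Second, we show that these elements are essentially determined by $\chi_\rho$ on the ball of radius $R$. For unit vectors $\phi_n$ and $\phi_l$ with total photon numbers $n$ and $l$,

$$|\langle\phi_n|D(\xi)|\phi_l\rangle|\le\exp\left[-\tfrac12\big(|\xi|-\sqrt n-\sqrt l\big)_+^2\right]. \tag{16}$$

A single-mode estimate of this type, with the larger threshold $\sqrt{2(n+l+1)}$, appears in Ref. [7]. To prove Eq. (16), let $b=\xi^*\cdot a/|\xi|$ and $x=(b+b^\dagger)/2$. Since $D(\xi)$ shifts $x$ by $|\xi|$,

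$$\langle\phi_n|D(\xi)|\phi_l\rangle=e^{-\lambda|\xi|}\,\langle e^{\lambda x}\phi_n|D(\xi)|e^{-\lambda x}\phi_l\rangle\qquad(\lambda\ge0). \tag{17}$$

The vectors $b^j\phi_n$ are mutually orthogonal, and $\|b^j\phi_n\|^2\le n^j$. Normal ordering then gives

$$\|e^{\pm\lambda x}\phi_n\|^2=e^{\lambda^2/2}\|e^{\pm\lambda b}\phi_n\|^2\le e^{\lambda^2/2}\sum_j\frac{(\lambda^2n)^j}{(j!)^2}\le e^{\lambda^2/2+2\lambda\sqrt n}. \tag{18}$$

So the modulus of Eq. (17) is at most $\exp[\lambda^2/2-\lambda(|\xi|-\sqrt n-\sqrt l)]$, and minimization over $\lambda$ yields Eq. (16).

Summing over at most $d^2$ matrix elements and using Eqs. (15) and (2), we have

$$\|F(D(-\xi))\|_1\le d^2e^{-(|\xi|-R)_+^2/2},\qquad F(X)=\pi^{-m}\int d^{2m}\xi\;\chi_X(\xi)\,F(D(-\xi)). \tag{19}$$

Third, fix a number $K>0$, put $h=2\sqrt{(6m+K)\ln R}$, and define the inverse by

$$\Phi_R(Y)=\pi^{-m}\int_{|\xi|\le R+h}d^{2m}\xi\;e^{q(\xi)}\,\chi_Y(T^{-1}\xi)\,F(D(-\xi)). \tag{20}$$

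It preserves Hermiticity because of the symmetry $\xi\to-\xi$. A map $Y\mapsto\operatorname{Tr}(YV)B$ with unitary $V$ has diamond norm at most $\|B\|_1$. Hence,

$$\|\Phi_R\|_\diamond\le\Gamma_R\equiv\frac{d^2(R+h)^{2m}}{m!}\,e^{\kappa(R+h)^2},\qquad \ln\Gamma_R=\kappa R^2+O(R\sqrt{\ln R}). \tag{21}$$

By Eqs. (3) and (4), $\Phi_R\Lambda(X)$ is the integral in Eq. (19) restricted to $|\xi|\le R+h$. For large $R$, the remainder obeys

$$\|F-\Phi_R\Lambda\|_\diamond\le\frac{2d^2}{(m-1)!}\int_h^\infty ds\,(R+s)^{2m-1}e^{-s^2/2}\le CR^{6m-1}e^{-h^2/4}\le R^{-K}. \tag{22}$$

Combining this with Eq. (13), we find for every admissible state that

$$\tfrac12\|\Phi_R\Lambda(\rho)-\rho\|_1\le\sqrt E/R+\tfrac12R^{-K}. \tag{23}$$

The three upper bounds now follow with $K=3$.

For Eq. (7), take $R=\sqrt S+1$. Then $\delta-\sqrt E/R=\delta/R\ge\sqrt{E_0}/R^2$, which exceeds $R^{-3}$ for large $S$. So $\Phi_R$ has accuracy $\delta$, and $\Gamma\le\Gamma_R$.

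For Eq. (6), apply Eq. (23) to two admissible states. The triangle inequality gives

$$\tfrac12\|\rho-\sigma\|_1\le2\sqrt E/R+R^{-3}+\tfrac12\Gamma_R\,\|\Lambda(\rho)-\Lambda(\sigma)\|_1. \tag{24}$$

With $R=2\sqrt S+1$, we have $\delta-2\sqrt E/R=\delta/R\ge\sqrt{E_0}/R^2$. Therefore $\varepsilon\ge\sqrt{E_0}/(2R^2\Gamma_R)$ for large $S$.

For Eq. (8), take $R=\sqrt S+1$ again. On each copy, draw $\xi$ uniformly from the ball in Eq. (20) and measure the quadrature $Q$ defined by $D(T^{-1}\xi)=e^{iQ}$. From the outcome $s$, form

$$Z=\frac{(R+h)^{2m}}{m!}\,e^{q(\xi)+is}\,F(D(-\xi)). \tag{25}$$

Its mean is $\Phi_R\Lambda(\rho)$, and $\|Z\|_2\le\Gamma_R$. Let $\hat\rho$ be the Hermitian part of the average over $M$ copies. The expectation of $\|\hat\rho-\Phi_R\Lambda(\rho)\|_1$ is at most $\Gamma_R\sqrt{d/M}$. For $M=\lceil9dR^{2K}\Gamma_R^2\rceil$, Markov's inequality shows that this norm is at most $R^{-K}$ with probability at least $2/3$. The total error is then at most $\sqrt E/R+R^{-K}\le\delta$.

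Before leaving this section, we note why the filter matters. A sharp cutoff at $n,l\le n_{\max}$ requires $n_{\max}\simeq S$ and the radius $2\sqrt{n_{\max}}$. The same deconvolution would then give four times the exponent in Eq. (7).

## IV. CAT STATES AND OPTIMALITY OF THE EXPONENTS

It is well known that superpositions of distant wave packets decohere at a rate proportional to the squared distance [18]. We show that, with compactly supported packets and unequal weights, they saturate the bounds of Sec. III.

A passive change of modes preserves $N$. We may therefore assume that the maximum in Eq. (4) is attained along $\operatorname{Re}\xi_1$, so that

$$q(\xi)\ge\kappa(\operatorname{Re}\xi_1)^2. \tag{26}$$

All modes but the first are put in the vacuum. In the representation of $x=(a_1+a_1^\dagger)/2$, we have $a_1=x+\frac12\partial_x$.

Fix a smooth even function $\varphi$ with values in $[0,1]$, equal to unity on $[-\frac12,\frac12]$ and supported in $[-1,1]$. For $w\ge1$, let $f(x)\propto e^{-x^2}\varphi(x/w)$ be normalized. Applying $a_1^i$ replaces $\varphi$ by $(2w)^{-i}\varphi^{(i)}$, and hence

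$$\|a_1^if\|^2\le C_i\,e^{-w^2/2}\qquad(i\ge1). \tag{27}$$

Choose $p\le1/2$ with $4p(1-p)=\delta^2$. For $\ell>2w$, put

$$\psi_\pm=\sqrt{1-p}\,f_1\pm\sqrt p\,f_2,\qquad f_1(x)=f(x+p\ell),\qquad f_2(x)=f(x-(1-p)\ell). \tag{28}$$

The packets have disjoint supports. The states $\rho_\pm=|\psi_\pm\rangle\langle\psi_\pm|$ thus satisfy

$$X\equiv\rho_+-\rho_-=\delta\,\big(|f_1\rangle\langle f_2|+|f_2\rangle\langle f_1|\big),\qquad \tfrac12\|X\|_1=\delta. \tag{29}$$

Since $N$ is a differential operator and $f$ is real and even, there are no cross terms in the energy:

$$\operatorname{Tr}(\rho_\pm N)=\|a_1f\|^2+\delta^2\ell^2/4. \tag{30}$$

Take $\ell=2\sqrt S-1$ and $w=2\sqrt{\ln S}$. Then Eq. (30) is at most $CS^{-2}+E-E/(2\sqrt S)$, and both states are admissible for large $S$.

Because $D(\xi)$ shifts $x$ by $\operatorname{Re}\xi_1$,

$$\chi_X(\xi)=0\qquad\text{for }|\operatorname{Re}\xi_1|<\ell-2w. \tag{31}$$

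If $T$ were singular, its range would lie in a hyperplane, which we could take to be $\operatorname{Re}\xi_1=0$. Then $\Lambda(X)=0$, which proves the assertion made after Eq. (3).

For invertible $T$, we claim that for every fixed positive integer $j$,

$$\|(I+N)^j\Lambda(X)\|_2\le C_j(1+\ell)^{2j}\,e^{-\kappa(\ell-2w)^2}. \tag{32}$$

Left or right multiplication by $a_i$ or $a_i^\dagger$ acts on a characteristic function as a linear combination of the coordinates and the first derivatives. Conversely, every such combination arises from these multiplications. By Eq. (3), the characteristic function of $(I+N)^j\Lambda(X)$ at $T^{-1}\xi$ is therefore $e^{-q(\xi)}\chi_{X'}(\xi)$, where $\chi_{X'}$ is obtained from $\chi_X$ by a fixed differential operator with polynomial coefficients. Here, $X'$ is a fixed linear combination of operators $AXB$, with $A$ and $B$ monomials in the $a_i$ and $a_i^\dagger$ of total degree at most $2j$.

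The norms $\|x^i\partial_x^{i'}f\|$ are bounded uniformly in $w\ge1$, so $\|X'\|_2\le C_j(1+\ell)^{2j}$. The function $\chi_{X'}$ also vanishes on the open strip in Eq. (31). Outside the strip, $q\ge\kappa(\ell-2w)^2$ by Eq. (26). Equation (32) now follows from Eq. (2).

Take $j=m+1$. The operator $(I+N)^{-j}$ is Hilbert–Schmidt, and so

$$\|\Lambda(X)\|_1\le C\,\|(I+N)^{m+1}\Lambda(X)\|_2\le\exp\left[-4\kappa S+C\sqrt{S\ln S}\right]. \tag{33}$$

This completes the proof of Eq. (6).

Next, put $\delta'=2\delta(1+1/S)$, which is less than unity for large $S$. Use the above pair with $\delta'$ in place of $\delta$. Any map $\Phi$ of accuracy $\delta$ satisfies

$$\delta'\le2\delta+\tfrac12\|\Phi\|_\diamond\,\|\Lambda(X)\|_1. \tag{34}$$

We have $\delta'-2\delta\ge2\sqrt{E_0}\,S^{-3/2}$ and $4E/\delta'^2=S+O(1)$. Hence, Eq. (33) completes the proof of Eq. (7).

Equation (8) needs a further idea, since the trace distance alone gives only half of its exponent. As in Ref. [6], we add a background with a heavy tail. Let $\tau_\nu$ be the thermal state with $\nu$ photons per mode.

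For $\nu$ larger than some $\nu_0$, the normally ordered characteristic function of $\Lambda(\tau_\nu)$ is the exponential of minus a quadratic form lying between $c_1\nu|z|^2$ and $c_2\nu|z|^2$. Its $P$ function is thus a Gaussian density, bounded below by $(\pi c_2\nu)^{-m}e^{-|\alpha|^2/(c_1\nu)}$. Consequently, $\Lambda(\tau_\nu)\ge(c_1/c_2)^m\tau_{c_1\nu}$. Now, define

$$\tau=\int_{\nu_0}^\infty d\nu\;2\nu_0^2\,\nu^{-3}\,\tau_\nu, \tag{35}$$

which is a state of finite energy. The eigenvalue of $\tau_\nu$ on the range of $\Pi_n$ is at least $(1+\nu)^{-m}e^{-n/\nu}$. Keeping only $\nu_0(n+1)\le\nu\le2\nu_0(n+1)$ for each $n$, we obtain

$$\Lambda(\tau)\ge c\,(I+N)^{-m-2}. \tag{36}$$

Let $\rho_\pm$ be the pair constructed for the distance $\delta'$ and the energy $E(1-1/S)$. For large $S$, the states $(1-S^{-2})\rho_\pm+S^{-2}\tau$ are admissible, and their distance exceeds $2\delta$. Denote their outputs by $\omega_\pm$, and put $Y=\omega_+-\omega_-$.

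Let $(\lambda_i,|i\rangle)$ and $(\lambda'_j,|j'\rangle)$ be the eigensystems of $\omega_+$ and $\omega_-$. Then $\langle i|Y|j'\rangle=(\lambda_i-\lambda'_j)\langle i|j'\rangle$. The affinity $\mathcal A=\operatorname{Tr}(\sqrt{\omega_+}\sqrt{\omega_-})$ therefore satisfies

$$2(1-\mathcal A)=\sum_{i,j}\Big(\sqrt{\lambda_i}-\sqrt{\lambda'_j}\Big)^2|\langle i|j'\rangle|^2\le\|\omega_+^{-1/2}Y\|_2^2\le CS^2\,\|(I+N)^{m+1}Y\|_2^2. \tag{37}$$

The last step uses $\omega_+\ge S^{-2}\Lambda(\tau)$, Eq. (36), and the fact that inversion reverses the operator order. By Eq. (33), the right-hand side is at most $\exp[-2\kappa S+C\sqrt{S\ln S}]$.

An estimator of accuracy $\delta$ distinguishes the two inputs with error probability at most $1/3$. The affinity is multiplicative and does not exceed the root fidelity, so the Fuchs–van de Graaf inequality [19] gives

$$\tfrac19\le\Big(\tfrac12\|\omega_+^{\otimes M}-\omega_-^{\otimes M}\|_1\Big)^2\le1-\mathcal A^{2M}\le2M(1-\mathcal A). \tag{38}$$

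This completes the proof of Eq. (8).

The protocol in Eq. (25) measures one quadrature on each copy. Thus, collective measurements do not improve the exponent. For single-mode homodyne detection with efficiency $\eta<1$, it follows that $\ln M=(1-\eta)S/\eta+O(\sqrt{S\ln S})$.

Ideal heterodyne detection of $\rho$ can also be treated. For its outcome $\alpha$, the quantity $e^{|\xi|^2/2}e^{\xi\cdot\alpha^*-\xi^*\cdot\alpha}$ is an unbiased estimator of $\chi_\rho(\xi)$, so the upper bound holds with $\kappa=1/2$. On the other hand, heterodyne detection after the operation of Ref. [1] produces the same data rescaled by $\cosh\theta$. The lower bound therefore holds with $\kappa=\frac12\tanh^2\theta$ for every $\theta$. Letting $\theta\to\infty$, we find

$$\ln M_{\rm het}=(1+o(1))\,E/\delta^2. \tag{39}$$

## V. HIGHER MOMENTS AND NON-GAUSSIAN ENVIRONMENTS

Let us now call a state admissible if $\operatorname{Tr}(\rho N^k)\le E^k$, where $k$ is a fixed positive integer. With $4p(1-p)=\delta^2$ as before, define

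$$L_k(\delta)=\left[p^{-\beta}+(1-p)^{-\beta}\right]^{1/(1+\beta)},\qquad\beta=\frac1{2k-1}. \tag{40}$$

One has $L_1(\delta)=2/\delta$, $L_k(1)=2$, and $L_k(\delta)\simeq(2/\delta)^{1/k}$ for small $\delta$. *In the same limit and ranges as in Eqs. (6)–(8),*

$$\ln(1/\varepsilon)\sim\kappa EL_k(\delta)^2,\qquad\ln\Gamma\sim\kappa EL_k(2\delta)^2,\qquad\ln M\sim2\kappa EL_k(2\delta)^2, \tag{41}$$

*where $\sim$ means that the ratio tends to unity.*

To prove this, note that

$$g(\delta)\equiv L_k(\delta)^{-2k}=\min_{r,s\ge0,\;r+s=1}\left[(1-p)r^{2k}+ps^{2k}\right]. \tag{42}$$

The minimum is attained at $r:s=(1-p)^{-\beta}:p^{-\beta}$, where $(1-p)r^{2k}=rg$. Writing $\delta=1/\cosh t$, we find

$$g=\frac\delta2\,(2\cosh\beta t)^{-1/\beta},\qquad\frac{\delta g'}{g}=1+\frac{\tanh\beta t}{\tanh t}\in[1+\beta,2], \tag{43}$$

$$\frac{dg'}{dt}=-\frac g\delta\coth t\left[\frac{\tanh\beta t}{\tanh t}+\tanh^2\beta t-\frac{\beta}{\cosh^2\beta t}\right]\le0, \tag{44}$$

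where $g'=dg/d\delta$ and we have used $\tanh\beta t\ge\beta\tanh t$. Since $t$ decreases with $\delta$, the function $g$ is convex.

Put $R=\sqrt E\,L_k(\delta)$. From $g\le\delta$, we have $\delta\ge E_0^kR^{-2k}$, and $R\to\infty$ as $S\to\infty$. Equation (43) also shows that a relative change $\gamma$ of $\delta$ changes $R$ by a factor $1+O(\gamma)$.

For the upper bounds, let $B=g(\delta)/g'(\delta)$ and $A=\delta-B$. Both are positive by Eq. (43). Replace Eq. (14) by

$$u_n=A+B(n/E)^k, \tag{45}$$

so that $\operatorname{Tr}(\rho u)\le\delta$. Suppose that $\sqrt n+\sqrt l\ge R$. For any $\tilde p\in(0,1)$ and $\tilde\delta=2\sqrt{\tilde p(1-\tilde p)}$, Eq. (42) and the tangent-line inequality for $g$ give

$$(1-\tilde p)u_n+\tilde p\,u_l\ge A+B\,g(\tilde\delta)/g(\delta)\ge\tilde\delta. \tag{46}$$

The choice $\tilde p=u_n/(u_n+u_l)$ yields $u_nu_l\ge1$. Thus, the filter again obeys Eq. (15), and its error in trace distance is at most $\delta/2$.

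Fix a small $\gamma>0$. Use this filter with $(1-\gamma)\delta$ in place of $\delta$ for $\varepsilon$, and with $2(1-\gamma)\delta$ for $\Gamma$ and $M$. With $K=2k+1$, the remainder $R^{-K}$ is negligible compared with $\gamma\delta$. The arguments of Sec. III then give the upper bounds in Eq. (41) as $\gamma\to0$.

For the lower bounds, take $\ell=(1-\gamma)R$ and $w=\sqrt R$. Center the packets in Eq. (28) at $-r\ell$ and $s\ell$, with $r$ and $s$ the minimizers in Eq. (42). Normal ordering gives $(a_1^\dagger a_1)^k=\sum_{i=1}^k b_i\,a_1^{\dagger i}a_1^i$ with $b_k=1$. By Eq. (27),

$$\operatorname{Tr}(\rho_\pm N^k)=\sum_{i=1}^k b_i\mu_i+o(1),\qquad\mu_i=(1-p)(r\ell)^{2i}+p(s\ell)^{2i}, \tag{47}$$

and $\mu_k=(1-\gamma)^{2k}E^k$.

We claim that $\mu_i=o(E^k)$ for $i<k$. It suffices to check this along sequences on which either $E\to\infty$ or $E$ is bounded. In the first case, Jensen's inequality gives $\mu_i\le E^i$. In the second, $\delta\to0$ and $r\to0$, so that $(1-p)(r\ell)^{2k}=r\mu_k\to0$ and hence $r\ell\to0$. Also, $p(s\ell)^{2i}\le E^k(s\ell)^{2i-2k}\to0$. This proves the claim.

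The states are therefore admissible for large $S$, and Eq. (32) gives $\|\Lambda(X)\|_1\le\exp[-(1-\gamma)^2\kappa R^2+o(R^2)]$. For $\Gamma$ and $M$, repeat Eqs. (34)–(38) with $\delta'=2(1+\gamma)\delta$. In Eq. (35), use a density proportional to $\nu^{-k-2}$, and admix the background with weight $1/R$. Its $k$th moment is finite, and Eq. (36) holds with the exponent $-m-k-1$, so that $j=m+k$ in Eq. (32) suffices. Letting $\gamma\to0$ completes the proof of Eq. (41).

The argument leading to Eq. (39) now gives $\ln M_{\rm het}\sim E\,\delta^{-2/k}$ as $\delta\to0$. In particular, the polynomial dependence on the accuracy quoted in the introductory statement of the heterodyne theorem of Ref. [8] cannot hold uniformly over a class of states defined by a moment bound.

Finally, let the discarded mode of the squeezer start in any state with bounded photon number, such as a Fock state. The factor $e^{-q(\xi)}$ then becomes $W(\xi)e^{-\kappa|\xi|^2}$, with $\kappa$ as in Eq. (5) and a polynomial $W$ satisfying $W(0)=1$. Although $W$ may vanish on curves, *Eqs. (6) and (7) remain valid with the same $\kappa$.*

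Indeed, $W$ only raises the power of $1+\ell$ in Eq. (32). For the upper bounds, we use the Brudnyi–Ganzburg inequality [20]: a real polynomial $V$ of degree $J$ on a disk $\mathcal B$ satisfies

$$\sup_{\mathcal B}|V|\le(8|\mathcal B|/|\Omega|)^J\sup_\Omega|V| \tag{48}$$

for every measurable $\Omega\subset\mathcal B$ of positive area $|\Omega|$. With $V=|W|^2$, the part of the disk in Eq. (20) where $|W|^2<R^{-K'}$ has area at most $8|\mathcal B|R^{-K'/J}$. Omit this part and divide by $W$ elsewhere. For a sufficiently large fixed $K'$, the additional error is $o(R^{-K})$ by Eq. (19). The bound $\Gamma_R$ grows only by the factor $R^{K'/2}$, which is absorbed in the remainders.

## VI. CONCLUDING REMARKS

We have turned the invertibility found in Ref. [1] into exact quantitative laws and extended them to all invertible Gaussian operations on a fixed number of modes. The surviving distance, the norm of the inverse and the number of copies are governed by the single combination $\kappa E/\delta^2$, with the coefficients 4, 1 and 2. The reason is visible in phase space. Accuracy $\delta$ requires the characteristic function on a ball of radius $\sqrt E/\delta$, to leading order, and the operation damps it on the boundary of that ball by a factor as small as $e^{-\kappa E/\delta^2}$.

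The result also makes precise in what sense coherence can be recovered. A physical operation has unit diamond norm, so Eq. (7) excludes accurate physical recovery of all admissible states. Statistical recovery is always possible, and Eqs. (20) and (25) achieve it with the best exponent.

We have not determined the true order of the remainders in Eqs. (6)–(8), or the behavior when the number of modes grows with the energy. It would also be of interest to know whether the upper bounds change when $\Phi$ is required to preserve the trace or $\hat\rho$ to be a state. The lower bounds apply to those cases as they stand.

______________________________

[1] S. Abe and Y. Matsuo, "Phase-space representation of completely positive quantum operation: Invertible subdynamics of two-mode squeezed state," arXiv preprint (March 2014).

[2] R. Werner, J. Math. Phys. **25**, 1404 (1984).

[3] T. Kiss, U. Herzog, and U. Leonhardt, Phys. Rev. A **52**, 2433 (1995).

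[4] G. M. D'Ariano and C. Macchiavello, Phys. Rev. A **57**, 3131 (1998).

[5] A. Taylor, G. Bressanini, H. Kwon, and M. S. Kim, arXiv:2403.05252.

[6] C. Butucea, M. Guţă, and L. Artiles, Ann. Statist. **35**, 465 (2007).

[7] J.-M. Aubry, C. Butucea, and K. Meziani, Inverse Problems **25**, 015003 (2009).

[8] S. Becker, N. Datta, L. Lami, and C. Rouzé, arXiv:2211.07578.

[9] M. Cramer and J. Eisert, New J. Phys. **12**, 055020 (2010).

[10] L. Lami, Phys. Rev. A **104**, 052428 (2021).

[11] P. Belzig, L. Gao, G. Smith, and P. Wu, arXiv:2411.19890.

[12] R. J. Carroll and P. Hall, J. Am. Stat. Assoc. **83**, 1184 (1988).

[13] A. S. Holevo, *Quantum Systems, Channels, Information* (De Gruyter, Berlin, 2012).

[14] B. Regula, R. Takagi, and M. Gu, Quantum **5**, 522 (2021).

[15] F. A. Mele *et al.*, arXiv:2405.01431.

[16] M. S. Pinsker, Probl. Inf. Transm. **16**, 120 (1980).

[17] R. Bhatia, *Positive Definite Matrices* (Princeton University Press, Princeton, 2007).

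[18] D. F. Walls and G. J. Milburn, Phys. Rev. A **31**, 2403 (1985).

[19] C. A. Fuchs and J. van de Graaf, IEEE Trans. Inf. Theory **45**, 1216 (1999).

[20] Yu. A. Brudnyi and M. I. Ganzburg, Math. USSR Izv. **7**, 345 (1973).
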